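\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cU{\mathcal{U}}
\newcommand\EE{\mathbb{E}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\VV{\mathbb{V}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\rH{\mathrm{H}}
\newcommand\rR{\mathrm{R}}
\newcommand\IH{\mathrm{IH}}
\newcommand\DR{\mathrm{DR}}
\newcommand\NL{\mathrm{NL}}
\newcommand\Hdg{\mathrm{Hdg}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Spin{\mathrm{Spin}}

\title[Tautological classes and Leray--Hirsch]{Tautological classes on moduli spaces of hyper-K\"ahler manifolds: a Leray--Hirsch argument}
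\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron and Li proved that the tautological classes on a moduli space of polarized hyper-K\"ahler manifolds of dimension $2n$ are Noether--Lefschetz classes in cohomology, when $b_2$ is large compared with $n$. We give a short proof. In a suitable Leray--Hirsch basis, the multiplication table of the universal family is determined by classes of low degree, and these are known to be special cycles. The argument needs no hypothesis on the Hodge classes of the fibers, and it proves the cohomological tautological conjecture whenever $b_2-3>8n$.
\end{abstract}

\maketitle

\section{Notation}

We work in the setting of \cite{Duke,Err}. Let $\cF=\cF_h^\ell$ be a connected component of the moduli space of $h$-polarized hyper-K\"ahler manifolds of dimension $2n$ with a full level $\ell$ structure. It is a smooth quasi-projective variety of dimension $b=b_2-3$, with universal family $\pi:\cU\to\cF$. The level is taken large enough for the description in \S\ref{S:base} to apply; Remark~\ref{R:level} shows that this loses nothing.

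Let $\Sigma$ be a primitive sublattice of signature $(1,r)$ of the Beauville--Bogomolov lattice, with $h\in\Sigma$. We write $\cF_\Sigma$ for the corresponding connected component of the moduli space of $h$-ample $\Sigma$-polarized manifolds with level structure, and
$$\iota_\Sigma:\cF_\Sigma\to\cF,\qquad \pi_\Sigma:\cU_\Sigma=\cU\times_\cF\cF_\Sigma\to\cF_\Sigma$$
for the forgetful map and the universal family. For $\Sigma=\ZZ h$ we recover $\cF$. Fix $\cL_0,\dots,\cL_r\in\mathrm{Pic}_\QQ(\cU_\Sigma)$ lifting a basis of $\mathrm{Pic}_\QQ(\cU_\Sigma/\cF_\Sigma)$.

Cohomology has rational coefficients unless a local system is indicated. If $\EE$ is a variation of Hodge structure of weight $w$ and of geometric origin on a smooth variety $S$, then $\rH^m(S,\EE)$ has a mixed Hodge structure with weights $\geq m+w$ \cite{Saito}. The \emph{Hodge classes} are the rational classes of type $(p,p)$ in its lowest weight part, where $2p=m+w$. They form a space $\Hdg^m(S,\EE)$, which is zero if $m+w$ is odd. Cup products, pull-backs and proper push-forwards preserve Hodge classes. By semisimplicity, Hodge classes lift along surjections of polarizable Hodge structures.

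The ring $\NL^\bullet_{\hom}(\cF)\subseteq \rH^\bullet(\cF)$ is generated by the classes of the images of the maps $\iota_\Sigma$. Three further subrings are generated by the classes
\begin{equation}\label{E:kappa}
(\iota_\Sigma\circ\pi_\Sigma)_*\,\alpha ,
\end{equation}
where $\Sigma$ is arbitrary and $\alpha$ is a monomial:
\begin{itemize}
\item in the $c_1(\cL_i)$, for the special tautological ring $\DR^\bullet_{\hom}(\cF)$;
\item in the $c_1(\cL_i)$ and the $c_j(T_{\pi_\Sigma})$, for the tautological ring $\rR^\bullet_{\hom}(\cF)$;
\item in $c_{2n}(T_{\pi_\Sigma})$ and the elements of $\Hdg^{2k}(\cU_\Sigma)$ with $k\leq 2n-1$, for $\widetilde\rR^\bullet_{\hom}(\cF)$.
\end{itemize}
Some combination $\cL$ of the $\cL_i$ is relatively ample, and then $(\pi_\Sigma)_*c_1(\cL)^{2n}$ is a positive constant. Hence
\begin{equation}\label{E:chain}
\NL^\bullet_{\hom}(\cF)\subseteq\DR^\bullet_{\hom}(\cF)\subseteq\rR^\bullet_{\hom}(\cF)\subseteq\widetilde\rR^\bullet_{\hom}(\cF).
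\end{equation}

\section{The Leray decomposition and cup products: earlier work}

Marian, Oprea and Pandharipande \cite{MOP} conjectured that the tautological ring of the moduli space of $K3$ surfaces is generated by Noether--Lefschetz cycles. Pandharipande and Yin \cite{PY} proved this in the Chow ring, using Gromov--Witten theory to decompose the small diagonal of the universal surface.

Bergeron and Li \cite{Duke} extended the conjecture to hyper-K\"ahler manifolds and approached it in cohomology through the Leray decomposition
\begin{equation}\label{E:Leray}
\rH^m(\cU_\Sigma)\cong\bigoplus_j \rH^{m-j}(\cF_\Sigma,R^j\pi_{\Sigma*}\QQ).
\end{equation}
In low degree the Hodge classes on the right are special cycles with coefficients, and such cycles are closed under products. However, \eqref{E:Leray} need not be a ring isomorphism \cite{Voisin}. Beckmann and Mauri noticed that this leaves a gap in \cite[Theorem 8.2.1]{Duke}, on which the proof of the conjecture for $b>8n$ depended. The erratum \cite{Err} (see also \cite{Compl}) recovers the result in a smaller range. It simplifies a monomial modulo classes supported on Noether--Lefschetz loci, runs an induction over these loci and over the degree, and treats two borderline dimensions case by case.

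Our proof does not try to make \eqref{E:Leray} multiplicative. It suffices that the structure constants of the true cup product be special cycles. For a splitting adapted to the polarization they are determined by classes of degree at most $4n+2$. Moreover, they are pulled back from $\cF$, so this degree has to be small compared with $b$ only, and not with $\dim\cF_\Sigma$. This gives Proposition~\ref{P:ring}, a form of the stability under cup product left open in \cite[\S2]{Err}, and it replaces the inductions and the case analysis.

The automorphic inputs are the same as in \cite{Err}. They concern the base alone and are unaffected by the gap. The plan of exploiting the ring of special cycles with coefficients comes from \cite{Duke}. Corollary~\ref{C:small} and the degree count in Lemma~\ref{L:low} are adapted from \cite[Corollary 6 and Theorem 5]{Err}, and we reprove them. Hard Lefschetz, and in some cases pull-back from a larger moduli space, are also used in \cite{Err}. The splitting we use goes back to Deligne \cite{Deligne}. The classes $\tau_j$ below are analogues of the twisted class used by Kawazumi and Morita \cite{KM} on the universal curve, and their products play the role of the small diagonal in \cite{PY}.

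\section{The cohomological tautological conjecture}

\begin{theorem}\label{T:main}
If $b>8n$, then
$$\NL^\bullet_{\hom}(\cF)=\DR^\bullet_{\hom}(\cF)=\rR^\bullet_{\hom}(\cF).$$
If in addition $b\geq 16n-17$, these rings are also equal to $\widetilde\rR^\bullet_{\hom}(\cF)$.
\end{theorem}

\begin{corollary}\label{C:main}
If $b\geq\max\{16n-12,\,12n-4\}$, the four rings in \eqref{E:chain} coincide. This applies to $K3$ surfaces and to manifolds of $K3^{[2]}$-type.
\end{corollary}

Corollary~\ref{C:main} contains all the assertions of \cite[Theorem 3]{Err}. There, the equality of $\NL^\bullet_{\hom}$ with $\rR^\bullet_{\hom}$ or $\widetilde\rR^\bullet_{\hom}$ requires either $b\geq\max\{16n-8,12n-2\}$ or a condition, $(\ast)$ or $(\ast\ast)$, on the Hodge classes of the very general fibers. The range $b>8n$ is the one originally announced in \cite{Duke}.

\section{Proof of Theorem \ref{T:main}}

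We first recall what is known on the base, then pass to the universal family. Pull-backs of local systems are not shown in the notation.

\subsection{Special classes on the base}\label{S:base}

We adopt the description of the moduli spaces that underlies \cite{Duke} and \cite{Err}; see \cite[\S3]{Duke} and \cite[\S5]{Err}. The period map identifies $\cF$ with a Zariski open subset of a connected Shimura variety $Y=\Gamma\backslash D$ for $\SO(h^\perp)$, with $\Gamma$ torsion free. Let $D_\Sigma\subseteq D$ consist of the periods orthogonal to $\Sigma$, and let $\Gamma_\Sigma$ be the pointwise stabilizer of $\Sigma$. Then $\cF_\Sigma$ is the inverse image of $\cF$ in $Y_\Sigma=\Gamma_\Sigma\backslash D_\Sigma$. For $\Sigma\subseteq\Sigma'$, the forgetful map $\cF_{\Sigma'}\to\cF_\Sigma$ is finite and unramified. Its normal bundle is a sum of copies of $\omega^{-1}$, where $\omega$ is the line bundle with fibers $\rH^{2,0}$. Put $\lambda=c_1(\omega)$.

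For $0\leq j\leq 2n$, let $\VV_j\subseteq R^j\pi_*\QQ$ be the primitive part with respect to $h$. Thus $\VV_0=\QQ$ and $\VV_1=0$. The variation $\VV_j$ extends to $Y$, where it is attached to a representation of $\Spin(h^\perp)$ on which $-1$ acts by $(-1)^j$. By a \emph{coefficient system} we mean a tensor product of some $\VV_j$ and their duals.

\begin{definition}
Let $\EE$ be a local system on $\cF_\Sigma$. A class in $\rH^\bullet(\cF_\Sigma,\EE)$ is \emph{special} if it is a linear combination of classes
$$\lambda^e\cdot f_*v,\qquad e\geq0,\quad v\in\rH^0(\cF_{\Sigma'},\EE),$$
where $f:\cF_{\Sigma'}\to\cF_\Sigma$ is a forgetful map, possibly the identity.
\end{definition}

Special classes have even degree. They include the special cycles with coefficients of Funke and Millson \cite{FM}. The next lemma is the usual intersection calculus for such cycles; compare \cite{Kudla,Duke}.

\begin{lemma}\label{L:calculus}
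Special classes are preserved by morphisms of local systems, by push-forward and pull-back along forgetful maps, and by cup products.
\end{lemma}

\begin{proof}
The first two assertions follow from the definition and the projection formula. Consider two forgetful maps $f_i:\cF_{\Sigma_i}\to\cF_\Sigma$, $i=1,2$. For $\gamma\in\Gamma_\Sigma$, the subdomains $D_{\Sigma_1}$ and $\gamma D_{\Sigma_2}$ are either disjoint or meet cleanly along $D_{\Sigma_3}$, where $\Sigma_3$ is the saturation of $\Sigma_1+\gamma\Sigma_2$. So the fiber product of $f_1$ and $f_2$ is a finite disjoint union of spaces $\cF_{\Sigma_3}$, whose projections $p_1,p_2$ are forgetful maps. On each of them the excess bundle is a quotient of one sum of copies of $\omega^{-1}$ by another, so its Euler class is $(-\lambda)^{e}$, where $e$ is its rank. The excess intersection formula gives
$$f_2^*f_{1*}v=\sum(-\lambda)^{e}\cdot p_{2*}p_1^*v .$$
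The formula holds with coefficients because $f_{1*}v$ is, along each branch of $f_1$, the Thom class times the flat extension of $v$. This settles pull-backs. For products, write $f_*v\cdot\xi=f_*(v\cdot f^*\xi)$ and note that tensoring with the flat section $v$ is a morphism of local systems.
\end{proof}

We now state the automorphic inputs, which are due to \cite{BLMM} and \cite{Duke} and build on \cite{BMM}.

\begin{theorem}\label{T:input}
Let $d=\dim\cF_\Sigma$ and let $\EE$ be a coefficient system.
\begin{enumerate}[\rm(i)]
\item The classes in $\Hdg^{2k}(\cF_\Sigma)$ are special if $k<\frac{d+1}{3}$ or $k\geq\frac{2d}{3}$.
\item The classes in $\Hdg^m(\cF_\Sigma,\EE)$ are special if $m<\frac d2$.
\item The special classes in $\rH^\bullet(\cF)$ belong to $\NL^\bullet_{\hom}(\cF)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y_\Sigma^*$ be the Baily--Borel compactification. The lowest weight part of $\rH^m(\cF_\Sigma,\EE)$ is the image of $\IH^m(Y^*_\Sigma,\EE)$ \cite{PS}. Hence Hodge classes on $\cF_\Sigma$ lift to intersection cohomology, and in particular they extend to $Y_\Sigma$.

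(i) The main theorem of \cite{BLMM} says that for $k<\frac{d+1}3$ every rational $(k,k)$-class on $Y_\Sigma$ is a linear combination of special cycles. This is the first case. If $\frac{2d}3\leq k\leq d$, hard Lefschetz on $Y_\Sigma^*$ writes our class as $\lambda^{2k-d}$ times a Hodge class of degree $2(d-k)$, and the first case applies to the latter.

(ii) Let $m=2k$. We may assume that $\EE$ has even weight, so that it comes from a representation of $\SO(2,d)$. For such $\EE$ and $k<\frac d4$, the space $\Hdg^{2k}(\cF_\Sigma,\EE)$ is spanned by special cycles with coefficients, by \cite[Theorem 6.4.1 and \S6.2]{Duke}; this is the statement recalled as $(\dagger)$ in \cite{Err}.

For odd $m<\frac d2$, a case that matters only if the fibers have odd cohomology, we recall why $\IH^m(Y_\Sigma^*,\EE)=0$. By \cite{Looijenga,SS} and \cite{BC}, the complexification of this group is a sum of relative Lie algebra cohomology groups of irreducible unitary representations of $\Spin(2,d)$. By \cite{VZ}, a representation that contributes is attached to an element $(x_0;x_1,\dots,x_{\lfloor d/2\rfloor})$ of a compact Cartan subalgebra. Its cohomology lies in degrees $R,R+2,\dots$, where $R$ is the number of noncompact roots that are positive on this element. These roots take the values $\pm x_0\pm x_i$ for $i\geq1$, together with $\pm x_0$ if $d$ is odd. So $R$ is even if $x_0=0$, and $R\geq\frac d2$ otherwise.

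(iii) On $\cF$ the class $\lambda$ is a linear combination of Noether--Lefschetz divisors \cite[\S8]{BLMM}.
\end{proof}

\begin{corollary}\label{C:small}
If $d=\dim\cF_\Sigma<\frac b2+1$, then $(\iota_\Sigma)_*\xi$ is special for every $\xi\in\Hdg^{2k}(\cF_\Sigma)$.
\end{corollary}

\begin{proof}
If $k<\frac{d+1}3$, then $\xi$ is already special. Otherwise, since $2d-1\leq b$, we have $k+b-d\geq b-\frac{2d-1}3\geq\frac{2b}3$. So Theorem~\ref{T:input}(i) applies on $\cF$ to $(\iota_\Sigma)_*\xi\in\Hdg^{2(k+b-d)}(\cF)$.
\end{proof}

\subsection{Special classes on the universal family}

Let $\theta\in\Hdg^2(\cU)$ be the class of a relatively ample line bundle that restricts to a multiple of $h$ on the fibers. By Deligne's degeneration theorem \cite{Deligne}, restriction to the fibers is a surjective morphism of mixed Hodge structures
$$\rH^j(\cU,\VV_j^\vee)\longrightarrow\rH^0(\cF,\VV_j^\vee\otimes R^j\pi_*\QQ).$$
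The target is pure of weight $0$, so the weight $0$ part of the source surjects onto it. We can therefore lift the inclusion $\VV_j\subseteq R^j\pi_*\QQ$ to a Hodge class
$$\tau_j\in\Hdg^j(\cU,\VV_j^\vee),\qquad \tau_0=1 .$$
These choices are made once, over $\cF$, and restricted to every $\cU_\Sigma$.

Write $\langle\xi,\beta\rangle$ for the cup product of $\pi_\Sigma^*\xi$ with $\beta$, followed by the contraction of dual coefficients. For a coefficient system $\EE$, every $\alpha\in\rH^m(\cU_\Sigma,\EE)$ has a unique Leray--Hirsch expansion
\begin{equation}\label{E:LH}
\alpha=\sum_{j=0}^{2n}\sum_{s=0}^{2n-j}\theta^s\langle\alpha_{j,s},\tau_j\rangle,\qquad \alpha_{j,s}\in\rH^{m-j-2s}(\cF_\Sigma,\EE\otimes\VV_j).
\end{equation}
Indeed, $\theta^s\tau_j$ is a morphism $\VV_j[-j-2s]\to R\pi_*\QQ$ in the derived category. The sum of these morphisms is an isomorphism, because on stalks it is the Lefschetz decomposition. Pulling back to $\cF_\Sigma$, tensoring with $\EE$ and taking cohomology gives \eqref{E:LH}.

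We call the $\alpha_{j,s}$ the \emph{coordinates} of $\alpha$. Since $\theta$ and the $\tau_j$ are Hodge classes, \eqref{E:LH} is an isomorphism of mixed Hodge structures, with the evident Tate twists. Hence the coordinates of a Hodge class are Hodge classes.

\begin{definition}
A class of even degree in $\rH^\bullet(\cU_\Sigma,\EE)$ is \emph{special} if all its coordinates are special.
\end{definition}

\begin{lemma}\label{L:low}
Let $d=\dim\cF_\Sigma$. A class $\alpha\in\Hdg^{2k}(\cU_\Sigma,\EE)$ is special in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $k<\frac d4$;
\item $\EE=\QQ$, $k<\frac d4+1$ and $k<\frac{d+1}3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), all coordinates have degree $<\frac d2$, and Theorem~\ref{T:input}(ii) applies. In case (b), the same is true of all coordinates except $\alpha_{0,0}$: as $\VV_1=0$, they have degree at most $2k-2$. The coordinate $\alpha_{0,0}$ lies in $\Hdg^{2k}(\cF_\Sigma)$ and is covered by Theorem~\ref{T:input}(i).
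\end{proof}

The following proposition is the main step. It puts no restriction on $\Sigma$ or on the degree.

\begin{proposition}\label{P:ring}
Suppose $b>8n$. For every $\Sigma$, the special classes in $\rH^\bullet(\cU_\Sigma)$ form a subring $A_\Sigma$. It contains the restrictions of the special classes in $\rH^\bullet(\cU)$, and $(\pi_\Sigma)_*A_\Sigma$ consists of special classes.
\end{proposition}

\begin{proof}
We start with an observation. If $\xi\in\rH^\bullet(\cF_\Sigma,\EE)$ and $\beta\in\rH^\bullet(\cU,\EE^\vee)$ are special, then
\begin{equation}\label{E:module}
\langle\xi,\beta\rangle\in A_\Sigma .
\end{equation}
Indeed, the coordinates of this class are contractions of $\xi\cdot\iota_\Sigma^*\beta_{j,s}$, which are special by Lemma~\ref{L:calculus}. Taking $\xi=1$ gives the assertion on restrictions.

Next, for even $i,j\leq 2n$, the Hodge classes
\begin{equation}\label{E:table}
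\tau_i\tau_j\in\rH^{i+j}(\cU,\VV_i^\vee\otimes\VV_j^\vee)
\quad\text{and}\quad
\theta^{2n-j+1}\tau_j\in\rH^{4n-j+2}(\cU,\VV_j^\vee)
\end{equation}
are special, by Lemma~\ref{L:low} applied over $\cF$. All of them except $\theta^{2n+1}\tau_0$ have degree at most $4n<\frac b2$ and fall under (a). The class $\theta^{2n+1}\tau_0=\theta^{2n+1}$ falls under (b), because $b>8n\geq6n+2$.

Since special classes on the base have even degree, $A_\Sigma$ is spanned by the elements
$$\theta^s\langle\xi,\tau_j\rangle,\qquad j\text{ even},\quad 0\leq s\leq 2n-j,\quad \xi\text{ special}.$$
If $s<2n-j$, multiplication by $\theta$ gives another element of this form. If $s=2n-j$, it gives $\langle\xi,\theta^{2n-j+1}\tau_j\rangle$, which lies in $A_\Sigma$ by \eqref{E:module} and \eqref{E:table}. Thus $\theta A_\Sigma\subseteq A_\Sigma$. The product of two spanning elements is
$$\theta^s\langle\xi,\tau_i\rangle\cdot\theta^t\langle\eta,\tau_j\rangle=\theta^{s+t}\langle\xi\eta,\tau_i\tau_j\rangle .$$
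The class $\xi\eta$ is special by Lemma~\ref{L:calculus}, so $\langle\xi\eta,\tau_i\tau_j\rangle\in A_\Sigma$, again by \eqref{E:module} and \eqref{E:table}. Hence $A_\Sigma$ is a subring.

Finally, in \eqref{E:LH} the class $\theta^s\tau_j$ has degree less than $4n$ unless $(j,s)=(0,2n)$. By the projection formula, $(\pi_\Sigma)_*\alpha$ is therefore a constant multiple of the coordinate $\alpha_{0,2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $b>8n$. By \eqref{E:chain} and Theorem~\ref{T:input}(iii), it is enough to show that each generator \eqref{E:kappa} is special. Put $d=\dim\cF_\Sigma$. If $d<\frac b2+1$, apply Corollary~\ref{C:small} to the Hodge class $(\pi_\Sigma)_*\alpha$.

Suppose $d\geq\frac b2+1$, so that $d>5$. By Proposition~\ref{P:ring} and Lemma~\ref{L:calculus}, we only have to check that each factor of the monomial $\alpha$ lies in $A_\Sigma$.
\begin{itemize}
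\item The class $c_j(T_{\pi_\Sigma})$ is the restriction of $c_j(T_\pi)$. The latter is special by Lemma~\ref{L:low}(a) over $\cF$, since $j\leq2n<\frac b4$.
\item The first Chern class of any line bundle on $\cU_\Sigma$ is special, by Lemma~\ref{L:low}(b) with $k=1$.
\item If $b\geq16n-17$, then $d\geq 8n-7$. Together with $d>5$ this gives $d>8n-8$ and $d>6n-4$. So Lemma~\ref{L:low}(b) applies to $\Hdg^{2k}(\cU_\Sigma)$ for all $k\leq2n-1$.
\end{itemize}
The first two items prove the first assertion of the theorem. With the third, they prove the second. \qed

\begin{proof}[Proof of Corollary \ref{C:main}]
If $n\geq2$, then $b\geq16n-12>8n$. If $n=1$, the fibers are $K3$ surfaces and $b=19>8$. In both cases $b\geq16n-17$, so both parts of Theorem~\ref{T:main} apply. For $K3^{[2]}$-type, $n=2$ and $b=20$.
\end{proof}

\begin{remark}\label{R:level}
The theorem descends from a level $\ell'$ to any level $\ell$ dividing $\ell'$. Let $p:\cF_h^{\ell'}\to\cF_h^\ell$ be the finite \'etale covering, and let $\kappa$ be a generator \eqref{E:kappa} at level $\ell$. Then $p^*\kappa$ is a sum of classes of the kind treated above, so it is special. The map $p_*$ takes special classes to special classes and Noether--Lefschetz divisors to Noether--Lefschetz divisors. Hence both $\kappa=p_*p^*\kappa/\deg p$ and $\lambda=p_*p^*\lambda/\deg p$ lie in $\NL^\bullet_{\hom}(\cF_h^\ell)$.
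\end{remark}

\end{document}
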